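\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\D}{\boldsymbol{\Delta}}
\newcommand{\Di}{\D_{\mathrm{i}}}
\newcommand{\T}{\boldsymbol{\Theta}}
\newcommand{\Ti}[1]{\T_{#1,\mathrm{i}}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Pout}{\cP_{\mathrm{out}}}
\newcommand{\Pcout}{\cP^{\mathrm{c}}_{\mathrm{out}}}
\newcommand{\PrSeg}{\cP_{\mathrm{rSeg}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
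\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\isoto}{\xrightarrow{\sim}}

\title[$\T_n$-Spaces and Iterated Segal Spaces]
{Comparing $\T_n$-Spaces and Iterated Segal Spaces on Their Underlying Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof that Rezk's $\T_n$-spaces are equivalent to
  Barwick's $n$-fold Segal spaces. The point is that right Kan extension
  along the diagonal $\D\times\T_n\to\T_{n+1}$ can be computed on
  underlying graphs, where the two notions agree. The argument applies in
  any complete $\infty$-category, and so proves Haugseng's comparison
  theorem with no assumptions on colimits.
\end{abstract}
\maketitle

\section{Introduction}

The composition laws of an $(\infty,n)$-category can be encoded by a
presheaf of spaces satisfying Segal conditions, and there are two standard
choices of indexing category. Barwick's \emph{$n$-fold Segal spaces}
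\cite{Barwick} are presheaves on $\D^n$, subject also to constancy
conditions, while Rezk's \emph{$\T_n$-spaces} \cite{Rezk} are presheaves on
Joyal's category $\T_n$. One passes from the second model to the first by
restricting repeatedly along the diagonal functors
\[ \tau\colon \D\times\T_n\to\T_{n+1},\qquad ([m],I)\mapsto [m](I,\dots,I). \]

Several proofs that the models are equivalent are known. Barwick and
Schommer-Pries \cite{BSP} deduce it from their axiomatization of
$(\infty,n)$-categories. Bergner and Rezk \cite{BR} prove that restriction
$\tau^*$ and right Kan extension $\tau_*$ form a Quillen equivalence; they
analyse this adjunction through an inductive description of the restricted
representable presheaves as pushouts \cite[Proposition 3.8]{BR}. Haugseng
\cite{Hau} shows that both sides are monadic over globular objects, and
computes the two monads. His theorem applies to Segal objects in any
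``presentable $\infty$-category with good constants'', which includes all
$\infty$-topoi.

Here we prove Haugseng's theorem (Theorem~\ref{thm:main}) by a shorter
route. Like Bergner and Rezk, we take $\tau_*$ as the inverse and replace
$\T_n$ by a general category $\cC$, so that $\T_{n+1}$ becomes the wreath
product $\D\wr\cC$. A presheaf on $\D\times\cC$ or $\D\wr\cC$ has an
\emph{underlying graph}, its restriction to the objects over $[0]$ and $[1]$
and the maps over subinterval inclusions. We make three observations.
\begin{enumerate}[(1)]
\item The Segal condition in the $\D$-direction says that, once we discard
  the maps not lying over subinterval inclusions, the presheaf is right Kan
  extended from its graph (Lemma~\ref{lem:spine}).
\item Discarding these maps commutes with $\tau_*$
  (Lemma~\ref{lem:basechange}).
\item Graphs for $\D\wr\cC$ are the same as graphs for $\D\times\cC$ with a
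  constant presheaf of vertices (Lemma~\ref{lem:graphs}).
\end{enumerate}
Each of these is proved by exhibiting an initial object or an adjoint in a
comma category, and the comparison then follows because Kan extensions
compose. Thus we need neither the monads of \cite{Hau} nor the model
structures and pushout decompositions of \cite{BR}. In return, we obtain
neither a formula for free objects nor a Quillen equivalence.

The description of Segal conditions as Kan extensions is taken from
\cite{Hau}. The mechanism behind (2) is that of Chu and Haugseng's criterion
for right Kan extension to preserve Segal objects \cite[\S 6]{CH}; see also
Barkan \cite[\S 2.2]{Barkan} for right Kan extension as a means of comparing
Segal objects. That criterion does not apply to $\tau$ with the usual inert
and active maps. Our contribution is to notice that its mechanism does apply
if these notions are imposed only in the $\D$-direction, and that this
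settles the comparison (Remark~\ref{rmk:CH}). No result of these papers is
used in the proofs.

\subsection{Notation}
Throughout, $\cX$ is an $\infty$-category with small limits, and
$\cP(\mathcal{A};\cX)$ is the $\infty$-category of functors
$\mathcal{A}^{\op}\to\cX$. All our indexing categories are ordinary small
categories. For $f\colon\mathcal{A}\to\mathcal{B}$ we write $f/b$ and $b/f$
for the comma categories of maps $f(a)\to b$ and $b\to f(a)$. We use the
following standard facts and their duals.
\begin{enumerate}[(A)]
\item Restriction $f^*$ has a right adjoint $f_*$, with
  $f_*F(b)\simeq\lim_{(f/b)^{\op}}F$; the counit at $a$ is the projection
  indexed by $(a,\id)$. If $f$ is fully faithful then so is $f_*$, and $F$
  lies in the essential image of $f_*$ precisely when
  $F(b)\to\lim_{(f/b)^{\op}}F$ is an equivalence for all $b$. Dually, the
  left Kan extension $f_!F$ exists whenever the colimits of $F$ over the
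  categories $(b/f)^{\op}$ do, and these are its values
  \cite[\S 4.3]{HTT}.
\item If every $b/f$ is weakly contractible, then $f$ is \emph{cofinal}, and
  restriction along $f$ does not change the limit of a presheaf
  \cite[Theorem 4.1.3.1, Proposition 4.1.1.8]{HTT}. In particular, the
  inclusion of a reflective subcategory is cofinal.
\item A diagram of equivalences indexed by a weakly contractible category
  has a colimit, whose structure maps are equivalences
  \cite[Corollary 4.4.4.10]{HTT}.
\item An adjunction is an equivalence if one adjoint is fully faithful and
  the other is conservative. This follows from the triangle identities.
\end{enumerate}

\section{$\T_n$-Objects and Outer Segal Conditions}

This section fixes the definitions, following \cite{Hau}, and isolates the
part of the Segal condition that concerns the outermost copy of $\D$.

\begin{defn}[Berger \cite{Berger}]
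  For a category $\cC$, the \emph{wreath product} $\D\wr\cC$ has objects
  $[m](c_1,\dots,c_m)$, where $m\geq0$ and $c_q\in\cC$. A morphism
  $[k](b_1,\dots,b_k)\to[m](c_1,\dots,c_m)$ consists of
  $\phi\colon[k]\to[m]$ in $\D$ and maps $b_p\to c_q$ for all $p,q$ with
  $\phi(p-1)<q\leq\phi(p)$. Composition is inherited from $\D$ and $\cC$.
  For a subcategory $\mathcal{A}\subseteq\D$, let $\mathcal{A}\wr\cC$ be its
  preimage under the projection $\D\wr\cC\to\D$.
\end{defn}

A map in $\D$ is \emph{inert} if it is the inclusion of a subinterval. Let
$\Di\subseteq\D$ be the subcategory of inert maps, and $\G_1\subseteq\Di$ the
full subcategory on $[0]$ and $[1]$. The \emph{diagonal} $\tau$ sends
$([m],c)$ to $[m](c,\dots,c)$, and a morphism $(\phi,u)$ to the morphism over
$\phi$ all of whose components are $u$. It restricts to give a commutative
diagram
\begin{equation}\label{eq:diagram}
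  \begin{tikzcd}
    \G_1\times\cC \arrow[hook]{r}{g} \arrow{d}{\sigma} &
    \Di\times\cC \arrow[hook]{r}{j} \arrow{d}{\rho} &
    \D\times\cC \arrow{d}{\tau} \\
    \G_1\wr\cC \arrow[hook]{r}{\gamma} &
    \Di\wr\cC \arrow[hook]{r}{i} &
    \D\wr\cC,
  \end{tikzcd}
\end{equation}
in which $g$ and $\gamma$ are fully faithful. For a presheaf $Y$ on a category
in the top row we put $Y_m:=Y([m],-)$.

\begin{defn}
  A presheaf $X$ on $\D\wr\cC$ or $\Di\wr\cC$ is \emph{outer Segal} if the
  maps
  \[ X([m](c_1,\dots,c_m))\to
     X([1](c_1))\times_{X([0])}\cdots\times_{X([0])}X([1](c_m)) \]
  are equivalences for all $m\geq1$ and $c_q\in\cC$. A presheaf $Y$ on
  $\D\times\cC$ or $\Di\times\cC$ is \emph{outer Segal} if
  $Y_m\to Y_1\times_{Y_0}\cdots\times_{Y_0}Y_1$ is an equivalence for all
  $m\geq 1$.
\end{defn}

\begin{defn}
  Starting from $\T_0=\Ti{0}=\G_0=*$, set
  \[ \T_{n+1}:=\D\wr\T_n,\qquad \Ti{n+1}:=\Di\wr\Ti{n},\qquad
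     \G_{n+1}:=\G_1\wr\G_n. \]
  The morphisms of $\Ti{n}$ are the \emph{inert} morphisms of $\T_n$, and
  $\G_n$ is the full subcategory of $\Ti{n}$ on the objects $C_0=[0]$ and
  $C_k=[1](C_{k-1})$, $1\leq k\leq n$. Let $\G_{n/I}$ be the comma category
  of $\G_n\hookrightarrow\Ti{n}$ over $I$. A presheaf $X$ on $\T_n$ is a
  \emph{Segal $\T_n$-object} if $X(I)\to\lim_{(\G_{n/I})^{\op}}X$ is an
  equivalence for every $I$.
\end{defn}

The next statement reconciles this definition with Rezk's inductive one. It
is \cite[Corollary 2.9, Proposition 2.5]{Hau}, and we give a direct proof.

\begin{propn}\label{propn:cells}\leavevmode
  \begin{enumerate}[(i)]
  \item The categories $\G_{n/I}$ are weakly contractible. Hence constant
    presheaves on $\T_n$ are Segal $\T_n$-objects.
  \item A presheaf $X$ on $\T_{n+1}$ is a Segal $\T_{n+1}$-object if and only
    if it is outer Segal and $X([1](-))$ is a Segal $\T_n$-object.
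  \end{enumerate}
\end{propn}

We first record observation (1) of the introduction.

\begin{lemma}\label{lem:spine}
  A presheaf on $\Di\wr\cC$ is outer Segal if and only if it is in the
  essential image of $\gamma_*$. The same holds for $\Di\times\cC$ and $g_*$.
\end{lemma}
\begin{proof}
  Let $I=[m](c_1,\dots,c_m)$. The objects of $\gamma/I$ are the vertices
  $v_0,\dots,v_m\colon[0]\to I$ and the pairs $(q,f\colon c\to c_q)$. Those of
  the form $v_q$ or $e_q:=(q,\id)$ span a zigzag
  \[ v_0\to e_1\leftarrow v_1\to\cdots\to e_m\leftarrow v_m. \]
  This is a reflective subcategory, since the only morphism from $(q,f)$ into
  it is $f\colon(q,f)\to e_q$. Likewise
  $g/([m],c)\cong\G_{1/[m]}\times\cC_{/c}$ contains the zigzag
  $\G_{1/[m]}\times\{\id\}$ as a reflective subcategory. The limit over a
  zigzag is the iterated fibre product, so both claims follow from (A) and (B).
\end{proof}

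\begin{proof}[Proof of Proposition~\ref{propn:cells}]
  For $I=[m](I_1,\dots,I_m)$ in $\T_{n+1}$, an object of $\G_{n+1/I}$ is either
  a vertex $v_q$ or an object of some $\G_{n/I_q}$. The nerve of $\G_{n+1/I}$
  is a point if $m=0$, and otherwise consists of the joins
  $\{v_{q-1},v_q\}\star\G_{n/I_q}$ glued end to end at the vertices. A
  suspension of a weakly contractible simplicial set is weakly contractible,
  so (i) follows by induction on $n$, together with the dual of (C).

  For (ii), let $F$ be the restriction of $X$ to $\Ti{n+1}$, and consider the
  full inclusions
  \[ \G_{n+1}=\G_1\wr\G_n\xrightarrow{\;h\;}\G_1\wr\Ti{n}
     \xrightarrow{\;\gamma\;}\Di\wr\Ti{n}=\Ti{n+1}. \]
  By (A), $X$ is Segal exactly when $F$ is in the image of $\gamma_*h_*$, that
  is, when $F$ is in the image of $\gamma_*$ and $\gamma^*F$ is in the image of
  $h_*$. By Lemma~\ref{lem:spine}, the first condition says that $X$ is outer
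  Segal. The second is automatic at $[0]$, and at $[1](J)$ it concerns the
  limit over $h/[1](J)=\{v_0,v_1\}\star\G_{n/J}$. Here the inclusion of
  $\G_{n/J}$ is cofinal: its comma category under $v_0$ or $v_1$ is
  $\G_{n/J}$, which is weakly contractible by (i), and the other comma
  categories have initial objects. So the second condition says that
  $X([1](-))$ is Segal.
\end{proof}

It remains to introduce the constancy conditions.

\begin{defn}
  A \emph{complete $\infty$-category with constants} is a pair $(\cX,\cU)$,
  where $\cX$ has small limits and $\cU\subseteq\cX$ is a full subcategory
  closed under equivalences and small limits. A Segal $\T_n$-object $X$ is
  \emph{reduced} if $X(C_k)\in\cU$ for all $k<n$. The reduced Segal objects
  form a full subcategory $\PrSeg(\T_n;\cX,\cU)$ of $\cP(\T_n;\cX)$.
\end{defn}

The presentable $\infty$-categories with good constants of
\cite[Definition 2.11]{Hau} are examples of such pairs. They are required in
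addition to satisfy presentability and several conditions on colimits, none of
which we need.

Since limits commute with limits, $\PrSeg(\T_n;\cX,\cU)$ is closed under limits
in $\cP(\T_n;\cX)$. By Proposition~\ref{propn:cells}(i) it contains the constant
presheaves with values in $\cU$, and these form a copy of $\cU$ closed under
limits, because $\T_n$ has the terminal object $C_0$. Thus
$(\PrSeg(\T_n;\cX,\cU),\cU)$ is again a complete $\infty$-category with
constants, and we may define recursively
\[ \PrSeg(\T_{n_1}\times\cdots\times\T_{n_k};\cX,\cU):=
   \PrSeg\bigl(\T_{n_1};\PrSeg(\T_{n_2}\times\cdots\times\T_{n_k};\cX,\cU),
   \cU\bigr). \]
In particular, $\PrSeg(\D\times\T_n;\cX,\cU)$ consists of the outer Segal
presheaves $Y$ on $\D\times\T_n$ such that every $Y_m$ is a reduced Segal
$\T_n$-object and $Y_0$ is constant with value in $\cU$. When $\cX=\cU$ is the
$\infty$-category of spaces, the objects of $\PrSeg(\D^n;\cX,\cU)$ are the
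$n$-fold Segal spaces.

\section{Right Kan Extension along the Diagonal}

We now come to the main step, which involves no Segal conditions in the
$\cC$-direction. Write $\Pout(\D\wr\cC;\cX)$ for the $\infty$-category of outer
Segal presheaves on $\D\wr\cC$, and $\Pcout(\D\times\cC;\cX)$ for that of outer
Segal presheaves $Y$ on $\D\times\cC$ with $Y_0$ constant.

\begin{propn}\label{propn:wreath}
  If $\cC$ is a weakly contractible small category, then
  \[ \tau^*\colon\Pout(\D\wr\cC;\cX)\to\Pcout(\D\times\cC;\cX) \]
  is an equivalence, with inverse $\tau_*$.
\end{propn}

The proof uses two lemmas, one about the right-hand square of
\eqref{eq:diagram} and one about its left-hand edge.

\begin{lemma}\label{lem:basechange}
  For every $I\in\D\wr\cC$, the category $\rho/I$ is a reflective subcategory
  of $\tau/I$. Consequently, the canonical map $i^*\tau_*\to\rho_*j^*$ is an
  equivalence.
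\end{lemma}
\begin{proof}
  Let $I=[m](c_1,\dots,c_m)$. An object of $\tau/I$ is a triple $x=(\phi,c,f)$,
  consisting of $\phi\colon[k]\to[m]$, an object $c\in\cC$, and maps
  $f_q\colon c\to c_q$ for $\phi(0)<q\leq\phi(k)$. A morphism
  $x\to x'=(\phi',c',f')$ is a pair $(\alpha,u\colon c\to c')$ such that
  \[ \phi'\alpha=\phi\qquad\text{and}\qquad
     f'_qu=f_q\quad\text{for }\phi(0)<q\leq\phi(k). \]
  If $\phi$ and $\phi'$ are inert then so is $\alpha$. Hence $\rho/I$ is the
  full subcategory of triples with $\phi$ inert.

  The datum $f$ depends on $\phi$ only through its endpoints. So if
  $\phi=\bar\phi\pi$, where $\bar\phi$ is the inclusion of the interval
  $[\phi(0),\phi(k)]$, we get an object $\bar x:=(\bar\phi,c,f)$ of $\rho/I$
  and a morphism $(\pi,\id)\colon x\to\bar x$. Suppose $\phi'$ is inert. Then
  $\phi$ factors through $\phi'$ if and only if $\bar\phi$ does, the
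  factorizations are unique, and the conditions on $u$ are the same for $x$ and
  $\bar x$. Thus $\Hom(\bar x,x')\to\Hom(x,x')$ is a bijection, which proves
  the first claim. The second follows by (A) and (B), as the map in question is
  the restriction $\lim_{(\tau/I)^{\op}}\to\lim_{(\rho/I)^{\op}}$ at each $I$.
\end{proof}

\begin{lemma}\label{lem:graphs}
  If $\cC$ is weakly contractible, then $\sigma^*$ identifies
  $\cP(\G_1\wr\cC;\cX)$ with the full subcategory of $\cP(\G_1\times\cC;\cX)$
  on those $Z$ with $Z_0$ constant.
\end{lemma}
\begin{proof}
  The functor $\sigma^*$ lands in this subcategory, and it is conservative
  since $\sigma$ is surjective on objects. By (D), it is enough to show that if
  $Z_0$ is constant then $\sigma_!Z$ exists and the unit
  $Z\to\sigma^*\sigma_!Z$ is an equivalence. We have
  \[ [1](c)/\sigma\cong\cC_{c/},\qquad [0]/\sigma\cong(\G_1)_{[0]/}\times\cC. \]
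  The categories $\cC_{c/}$ and $(\G_1)_{[0]/}$ have initial objects. Hence
  $\sigma_!Z([1](c))$ is $Z_1(c)$, and $\sigma_!Z([0])$ is the colimit of $Z_0$
  over $\cC^{\op}$. By (C), this colimit exists and each $Z_0(c)$ maps to it by
  an equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:wreath}]
  That $\tau^*$ takes values in $\Pcout(\D\times\cC;\cX)$ is immediate from the
  definitions. It is conservative, since a map of outer Segal presheaves is an
  equivalence once it is one at $[0]$ and at each $[1](c)$.

  Let $Y\in\Pcout(\D\times\cC;\cX)$, with underlying graph $Z:=g^*j^*Y$. By
  Lemmas~\ref{lem:basechange} and~\ref{lem:spine} and the equality
  $\rho g=\gamma\sigma$, we have
  \[ i^*\tau_*Y\;\simeq\;\rho_*j^*Y\;\simeq\;\rho_*g_*Z\;\simeq\;
     \gamma_*\sigma_*Z. \]
  So $\tau_*Y$ is outer Segal, again by Lemma~\ref{lem:spine}, and the
  adjunction $\tau^*\dashv\tau_*$ restricts to the two subcategories.

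  By (D), it remains to see that the counit $\tau^*\tau_*Y\to Y$ is an
  equivalence. Both sides are outer Segal, so we may check this at objects $a$
  of $\G_1\times\cC$. For these we have $\rho/\tau(a)=\sigma/\sigma(a)$, because
  the source of an inert map to $[0]$ or $[1]$ is $[0]$ or $[1]$. The counit at
  $a$ therefore factors as
  \[ \lim_{(\tau/\tau(a))^{\op}}Y\longrightarrow
     \lim_{(\sigma/\sigma(a))^{\op}}Z\longrightarrow Z(a)=Y(a). \]
  The first map is an equivalence by Lemma~\ref{lem:basechange}. The second is a
  component of the counit $\sigma^*\sigma_*Z\to Z$. This is an equivalence
  because, by Lemma~\ref{lem:graphs}, $\sigma^*$ is fully faithful and $Z$ lies
  in its essential image.
\end{proof}

\begin{remark}\label{rmk:CH}
  Lemma~\ref{lem:basechange} is an instance of the ``unique lifting of active
  morphisms'' of \cite[\S 6]{CH}. With the usual active morphisms of $\T_{n+1}$
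  this property fails for $n\geq1$: there is an active map
  $[1](C_1)\to[2](C_0,C_1)$, whose source is in the image of $\tau$ but whose
  target is not. We have in effect used another factorization system. In it,
  \emph{all} maps over inert maps of $\D$ count as inert, and the active maps
  are those that preserve endpoints in $\D$ and have invertible components in
  $\cC$.
\end{remark}

\section{Comparison}

Specializing to $\cC=\T_n$ gives the following result, which contains
\cite[Theorem 4.1]{Hau}.

\begin{thm}\label{thm:main}
  Let $(\cX,\cU)$ be a complete $\infty$-category with constants, for instance a
  presentable $\infty$-category with good constants. For every $n\geq0$,
  restriction along $\tau\colon\D\times\T_n\to\T_{n+1}$ is an equivalence
  \[ \tau^*\colon\PrSeg(\T_{n+1};\cX,\cU)\isoto\PrSeg(\D\times\T_n;\cX,\cU). \]
  Its inverse is right Kan extension, and satisfies
  \[ \tau_*Y([m](I_1,\dots,I_m))\simeq
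     Y_1(I_1)\times_{Y_0(C_0)}\cdots\times_{Y_0(C_0)}Y_1(I_m). \]
\end{thm}

\begin{cor}\label{cor:iterate}
  Iterated restriction along diagonals gives equivalences
  \[ \PrSeg(\T_{k+n};\cX,\cU)\isoto\PrSeg(\D^k\times\T_n;\cX,\cU). \]
  In particular, Segal $\T_k$-spaces are equivalent to $k$-fold Segal spaces.
  Moreover,
  \[ \PrSeg(\T_{n_1}\times\cdots\times\T_{n_k};\cX,\cU)\simeq
     \PrSeg(\T_{n_1+\cdots+n_k};\cX,\cU). \]
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  As $\T_n$ has a terminal object, Proposition~\ref{propn:wreath} applies to it.
  The two $\infty$-categories in the theorem are full subcategories of the two
  sides of that equivalence, the first by Proposition~\ref{propn:cells}(ii). So
  let $X$ be outer Segal and put $Y:=\tau^*X$. We must show that $X$ is a reduced
  Segal object if and only if $Y\in\PrSeg(\D\times\T_n;\cX,\cU)$.

  The presheaf $Y_0$ is constant at $X(C_0)$, and $Y_1=X([1](-))$, so that
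  $Y_1(C_k)=X(C_{k+1})$. By Proposition~\ref{propn:cells}(ii), $X$ is therefore
  reduced Segal if and only if the value of $Y_0$ lies in $\cU$ and $Y_1$ is a
  reduced Segal $\T_n$-object. These conditions are part of the definition of
  $\PrSeg(\D\times\T_n;\cX,\cU)$, and they imply the rest of it: $Y_0$ is then
  reduced Segal by Proposition~\ref{propn:cells}(i), and hence so is every limit
  $Y_m\simeq Y_1\times_{Y_0}\cdots\times_{Y_0}Y_1$.

  The formula for $\tau_*Y$ is its outer Segal condition, combined with the
  equivalence $\tau^*\tau_*Y\simeq Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iterate}]
  Restriction functors commute with the embeddings of $\cU$ as constant
  presheaves. So if the first claim holds for $k$, we may apply
  $\PrSeg(\D;-,\cU)$ to it, and precomposing with the equivalence of
  Theorem~\ref{thm:main} gives the claim for $k+1$. For the last claim, apply
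  the case $n=0$ to one factor at a time, which identifies both sides with
  $\PrSeg(\D^{n_1+\cdots+n_k};\cX,\cU)$.
\end{proof}

\begin{remark}
  We have imposed no completeness conditions. Since our equivalence is the same
  functor $\tau^*$ as in \cite{Hau}, the discussion of complete objects at the
  end of that paper applies to it unchanged.
\end{remark}

\end{document}
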